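\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^3}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\mathrm{e}}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of blowing-up solutions]{A short construction of blowing-up solutions to\\ competitive critical systems in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

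\begin{abstract}
We consider the critical system
$$
-\Delta u_i=u_i^5+\sum_{j\neq i}\be_{ij}u_i^2u_j^3\quad\textup{in }\RR^3\,,\quad i\in\{1,\dots,m\}\,,
$$
when one component competes strongly with all the others. Fern\'andez, Medina and Pistoia found solutions in which that component is close to the standard bubble and each of the others concentrates at the vertices of a regular polygon. We give a short proof of their theorem, for all $m\geq2$ at once. On the sphere, the only linear operator to be inverted has an elementary Green's function, and one application of Schauder's theorem produces both the corrections and the concentration scale. The proof also bounds the corrections pointwise.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the \textit{critical} system of $m\geq2$ equations
\begin{equation}\label{E.system}
-\Delta u_i=\sum_{j=1}^m\be_{ij}u_i^2u_j^3\,,\quad u_i\gneqq0\quad\textup{in }\RR^3\,,\quad i\in\{1,\dots,m\}\,,
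\end{equation}
with $\be_{ii}=1$. Two components compete when $\be_{ij}<0$. A solution has \textit{finite energy} if its components lie in $\dot H^1$, the completion of $C_c^\infty(\RR^3)$ under $\|f\|:=\|\nabla f\|_{L^2}$. Without coupling, each equation is the Yamabe equation $-\Delta u=u^5$, which is solved by the \textit{bubbles}
$$
U_{\de,\xi}(x):=\frac{3^{\frac14}\sqrt\de}{(\de^2+|x-\xi|^2)^{\frac12}}\,,\quad\de>0\,,\ \xi\in\RR^3\,,\qquad U:=U_{1,0}\,.
$$

A solution to \eqref{E.system} is \textit{synchronized} if its components are multiples of one bubble. Non-synchronized solutions to competitive systems were obtained variationally by Clapp and Pistoia \cite{CP}. Perturbative constructions take as their model the sign-changing solutions to the Yamabe equation of del Pino, Musso, Pacard and Pistoia \cite{DMPP}, in which $U$ is surrounded by a polygon of $k$ small bubbles. For systems, and with $k$ fixed, this configuration was realized by Chen, Medina and Pistoia \cite{CMP} in dimension four and by Ceresa Dussel, Medina and Pistoia \cite{CDMP} in higher dimensions, both under weak competition. Gao, Guo and Zhang \cite{GGZ} treat fixed coupling and large $k$ in dimensions five and higher.

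In dimension three, Fern\'andez, Medina and Pistoia \cite[Theorem 1.1]{FMP} showed that the configuration appears under strong competition. Our purpose is to give a simpler proof of their result. We write $\mathscr R_\te$ for the rotation of angle $\te$ in the $(x_1,x_2)$-plane, and set
$$
A_k:=\sum_{j=1}^{k-1}\Big(1-\cos\frac{2\pi j}{k}\Big)^{-\frac12}\,,\qquad t_\star:=\frac23A_k\,.
$$

\begin{theorem}\label{T.main}
Fix integers $m,k\geq2$ and $\al\in\RR$, and assume that
$$
\be_{11}=\be_{jj}=1\,,\quad\be_{1j}=\be_{j1}=\be\quad\textup{and}\quad\be_{ij}=\al\quad\textup{for }i,j\in\{2,\dots,m\}\,,\ i\neq j\,.
$$
There exists $\be_\star<-\sqrt2$ such that, for every $\be\leq\be_\star$, system \eqref{E.system} has a smooth positive solution of finite energy of the form
$$
u_1=U+\phi_\be\,,\quad u_2=\sum_{j=1}^kU_{\de_\be,\xi_{\be,j}}+\psi_\be\,,\quad u_i=u_2\circ\mathscr R_{\frac{i-2}{m-1}\frac{2\pi}{k}}\quad\textup{for }i\in\{3,\dots,m\}\,.
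$$
Here $\de_\be\in(0,\e^{-2})$, $\xi_{\be,j}=(1-\de_\be^2)^{\frac12}\big(\cos\frac{2\pi(j-1)}{k},\sin\frac{2\pi(j-1)}{k},0\big)$ and, as $\be\to-\infty$,
\begin{equation}\label{E.limits}
\|\phi_\be\|+\|\psi_\be\|\to0\,,\qquad\de_\be\to0\,,\qquad|\be|\,\de_\be^{\frac12}|\log\de_\be|\to t_\star\,.
\end{equation}
Moreover, for some $C>0$ independent of $\be$,
\begin{equation}\label{E.pointwise}
|\phi_\be|\leq\frac{C}{\log|\be|}\,U\quad\textup{and}\quad|\psi_\be|\leq\frac{C}{\log|\be|}\sum_{j=1}^kU_{\de_\be,\xi_{\be,j}}\quad\textup{in }\RR^3\,.
\end{equation}
\end{theorem}

The bounds \eqref{E.pointwise} are not in \cite{FMP}. The last limit in \eqref{E.limits} is written there as $\de_\be^{1/2}|\log\de_\be|\sim-1/\be$, and the proof given there yields the same constant $t_\star$. We always list first the component that is close to $U$ and is coupled to the others through $\be$. In the hypothesis of \cite[Theorem 1.1]{FMP}, and in Section 3 of that paper, it carries the index $m$.

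\subsection{Strategy of the proof}
The proof in \cite{FMP}, which is the only one we know of, is a Ljapunov--Schmidt reduction in $\dot H^1$. The linearization at the sum of bubbles is inverted by a blow-up argument, and the corrections are found by contraction, using integral estimates from \cite{PV}. The scale is then determined by an energy expansion if $m=2$, and by a separate computation if $m\geq3$.

We keep the ansatz and the symmetries of \cite{FMP}, as well as the reduction to two unknown functions, which goes back to \cite{CMP}. The analysis is replaced by three observations.

First, the equation for $u_2$ is the sum of $k$ rotated copies of an equation for one perturbed bubble. Hence we only linearize at a single bubble, which is an exact solution to the Yamabe equation.

Second, on the sphere a M\"obius map turns this linearization into a multiple of $\Delta+3$, whose generalized Green's function is elementary. The resulting kernel is bounded by $|y-z|^{-1}$ at every scale $\de$. This is all the linear theory we need.

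Third, we measure the correction against the geometric mean of the bubble and $\sqrt\de$. With this weight, the quadratic remainder is pointwise smaller than the interaction between bubbles. One pointwise expansion then gives both an invariant convex set and the equation for $\de$, and Schauder's theorem finds all the unknowns together. No Lipschitz estimate, differentiability in $\de$ or energy expansion is required.

These tools have precedents. One correction per bubble is used in the gluing scheme of \cite{DMPP}. Reductions in weighted sup norms appear in \cite{WY,DMPP,P}, and \eqref{E.potential} below is a version of a standard estimate from \cite[Appendix B]{WY}. The Green's function is classical in the Christoffel problem \cite{B}; see \cite{S} for its Euclidean form. Finding corrections and parameters together by Schauder's theorem is customary in minimal surface gluing \cite{KY}. Our contribution is to combine them for \eqref{E.system}. Beyond calculus, we take for granted only the conformal covariance of the conformal Laplacian, elliptic regularity, and the theorems of Arzel\`a--Ascoli and Schauder.

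\subsection{Organization of the paper}
Section \ref{S.proof} begins by moving the problem to the sphere. We then expand the error, solve the linear problem, estimate the corrections, compute the equation for the scale, and prove Theorem \ref{T.main}.

\section{The general case $m\geq2$}\label{S.proof}

Let $\Sp\subset\RR^4$ be the unit sphere and $L:=1-\frac43\Delta_{\Sp}$. Integrals without a domain are taken over $\Sp$ with its surface measure, and $|y-z|$ is the distance in $\RR^4$. For a function $f$ on $\Sp$, set
$$
\widehat f:=U\cdot(f\circ P)\,,\quad\textup{where}\quad P(x):=\frac{(2x,|x|^2-1)}{1+|x|^2}\,,\quad x\in\RR^3\,.
$$
The operator $L$ is a multiple of the conformal Laplacian. By its conformal covariance (see \cite{LP}), every $f\in H^2(\Sp)$ satisfies $\widehat f\in\dot H^1$ and
\begin{equation}\label{E.stereo}
-\Delta\widehat f=U^5\cdot(Lf)\circ P\,,\qquad\|\widehat f\,\|^2=\Big(\frac34\Big)^{\frac32}\int fLf\,.
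\end{equation}
Since the nonlinearity is homogeneous of degree five, it suffices to solve \eqref{E.system} on $\Sp$ with $L$ in place of $-\Delta$.

For $\de\in(0,1]$ we define
$$
s:=\sqrt{1-\de^2}\,,\qquad\rho(y):=\sqrt{1-sy_1}\,,\qquad B:=\frac{\sqrt\de}{\rho}\,,\qquad\om:=\sqrt{\frac\de\rho}\,.
$$
Then $\widehat1=U$ and $\widehat B=U_{\de,(s,0,0)}$, so that $LB=B^5$. Writing $p:=(1,0,0,0)$ and $r:=|y-p|$, we have
\begin{equation}\label{E.rho}
\rho^2=\frac{\de^2}{1+s}+\frac{sr^2}{2}\,,\qquad\rho\asymp\de+r\,,\qquad\om^2=\sqrt\de\,B\,,\qquad\sqrt\de\lesssim\om\lesssim\min\{1,B\}\,.
\end{equation}
Throughout, the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $m$, $k$ and $\al$.

Next we describe the ansatz. Put $q:=m-1$, let $R$ be the rotation of angle $\frac{2\pi}{qk}$ in the $(y_1,y_2)$-plane, and write $f_j:=f\circ R^j$ for $f\in\{B,v,w\}$. Given $\phi,\psi\in C(\Sp)$ with $\phi\circ R=\phi$, we set
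$$
u:=1+\phi\,,\qquad w:=B+\psi\,,\qquad v:=\sum_{j=0}^{k-1}w_{qj}\,.
$$
Since $v_\ell$ depends only on $\ell$ modulo $q$, the $m$-tuple $(u,v_0,\dots,v_{q-1})$ solves the system on $\Sp$ as soon as
\begin{equation}\label{E.uv}
Lu=u^5+\be u^2\sum_{\ell=0}^{q-1}v_\ell^3\,,\qquad Lv=v^5+\be u^3v^2+\al v^2\sum_{\ell=1}^{q-1}v_\ell^3\,.
\end{equation}
The last sum is empty if $m=2$. Let $\chi$ be the indicator function of the sector
$$
\Om:=\big\{y\in\Sp:(y_1,y_2)\neq0\,,\ |\arg(y_1+\mathrm iy_2)|<\pi/k\big\}\,.
$$
We will solve
\begin{equation}\label{E.split}
(L-5)\phi=g\,,\qquad(L-5B^4)\psi=h\,,
\end{equation}
where
\begin{gather*}
g:=u^5-1-5\phi+\be u^2\sum_{\ell=0}^{q-1}v_\ell^3\,,\qquad h:=w^5-B^5-5B^4\psi+\chi H\,,\\
H:=v^5-\sum_{j=0}^{k-1}w_{qj}^5+\be u^3v^2+\al v^2\sum_{\ell=1}^{q-1}v_\ell^3\,.
\end{gather*}
System \eqref{E.split} implies \eqref{E.uv}. Indeed, their first equations coincide, and the second equation in \eqref{E.split} says that $Lw=w^5+\chi H$. As $H\circ R^q=H$ and $\sum_{j=0}^{k-1}\chi\circ R^{qj}=1$ almost everywhere, adding its $k$ rotated copies gives $Lv=\sum_jw_{qj}^5+H$, as required.

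Call a function on $\Sp$ \textit{even} if it is even in each of $y_2,y_3,y_4$. If $\phi$ and $\psi$ are even, the reflection in $y_2$ exchanges $w_j$ with $w_{-j}$ and $v_\ell$ with $v_{-\ell}$, while the other two reflections fix these functions. In that case
\begin{equation}\label{E.sym}
g\textup{ and }h\textup{ are even}\,,\quad\textup{and}\quad g\circ R=g\,.
\end{equation}

Finally, let $\be<0$ with $|\be|$ large, put $\eta:=(\log|\be|)^{-\frac12}$, and consider the closed convex set
$$
\cC:=\Big\{(\phi,\zeta,t)\in C(\Sp)\times C(\Sp)\times\big[\tfrac12t_\star,2t_\star\big]:\ \phi,\zeta\textup{ even}\,,\ \phi\circ R=\phi\,,\ |\phi|\leq\eta\,,\ |\zeta|\leq\eta\Big\}\,.
$$
A point of $\cC$ determines $\de\in(0,\e^{-2})$ and $\psi$, and hence $g$ and $h$, through
$$
|\be|\sqrt\de\,|\log\de|=t\,,\qquad\psi:=\om\zeta\,.
$$
The function $\sqrt\de\,|\log\de|$ increases from $0$ to $2/\e$ on $(0,\e^{-2})$. Thus $\de$ is a continuous function of $t$ and tends to $0$ uniformly as $\be\to-\infty$. In particular $\de\leq\be^{-2}$ for $|\be|$ large, whence
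\begin{equation}\label{E.small}
\sqrt\de\leq|\be|\sqrt\de=\frac{t}{|\log\de|}\lesssim\eta^2\,.
\end{equation}
From now on $|\be|$ is large, and $o(1)$ denotes a quantity that tends to $0$ as $\be\to-\infty$, uniformly on $\cC$.

\subsection{The error of approximation}
The following expansion is the only estimate of the nonlinear terms that we need. We abbreviate $\Sigma:=\sum_{j=0}^{qk-1}B_j^3$.

\begin{proposition}\label{P.error}
For every point of $\cC$, the functions $u$ and $v$ are positive, $|g|\lesssim\eta^2+|\be|\Sigma$, and
\begin{equation}\label{E.h}
h=\big(5A_k+O(\eta+\rho)\big)\sqrt\de\,B^4+\big(1+O(\eta+\rho)\big)\be B^2+O(\de\Sigma)\quad\textup{on }\Sp\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $u=1+O(\eta)$ and, by \eqref{E.rho}, $w_j=(1+O(\eta))B_j$. This gives the positivity and the bound on $g$. Also,
$$
|w^5-B^5-5B^4\psi|\lesssim B^3\psi^2\leq\eta^2\sqrt\de\,B^4\,.
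$$
Outside $\Om$ we have $\chi=0$ and $\rho\gtrsim1$, so \eqref{E.h} holds there.

It remains to expand $H$ at $y\in\Om$. For $1\leq j\leq k-1$, the point $R^{-qj}p$ is at positive distance from $\Om$. Hence $\rho(R^{qj}y)^2$ is bounded away from zero, and it equals $1-\cos\frac{2\pi j}{k}+O(\rho(y))$. Therefore
$$
\tau:=v-w=\sum_{j=1}^{k-1}w_{qj}=\big(A_k+O(\eta+\rho)\big)\sqrt\de\quad\textup{in }\Om\,.
$$
In particular $0<\tau\lesssim\sqrt\de=\rho B$. It follows that $u^3v^2=(1+O(\eta+\rho))B^2$ in $\Om$, and that
$$
v^5-\sum_{j=0}^{k-1}w_{qj}^5=5w^4\tau+O(B^3\tau^2)=\big(5A_k+O(\eta+\rho)\big)\sqrt\de\,B^4\quad\textup{in }\Om\,.
$$
Lastly, the bubbles $B_0,\dots,B_{qk-1}$ concentrate at distinct fixed points, so $\min\{B_i,B_j\}\lesssim\sqrt\de$ for $i\neq j$. The term containing $\al$ is thus bounded by a multiple of $\sum_{i\neq j}B_i^2B_j^3\lesssim\de\Sigma$.
\end{proof}

\subsection{The linear theory}
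For $\de\in(0,1]$, consider the M\"obius map
$$
\Phi(y):=\frac{(y_1-s,\ \de y_2,\ \de y_3,\ \de y_4)}{1-sy_1}\,.
$$
Expanding the scalar product gives $1-\Phi(y)\cdot\Phi(z)=B(y)^2B(z)^2(1-y\cdot z)$ for $y,z\in\Sp$. Hence $\Phi$ maps $\Sp$ into itself and
\begin{equation}\label{E.distance}
|\Phi(y)-\Phi(z)|=B(y)B(z)|y-z|\,.
\end{equation}
Its inverse is obtained by changing $s$ into $-s$. So $\Phi$ is a diffeomorphism that multiplies the round metric by $B^4$. Its Jacobian is $B^6$, and conformal covariance reads
\begin{equation}\label{E.covariance}
L\big(B\cdot(f\circ\Phi)\big)=B^5\cdot(Lf)\circ\Phi\,.
\end{equation}
For $f\in L^\infty(\Sp)$, and with $\te:=\arccos(y\cdot z)$, we define
\begin{gather*}
\Gamma(y,z):=\frac{3}{16\pi^2}\,\frac{(\pi-\te)\cos2\te}{\sin\te}\,,\\
K_\de f(y):=\int B(y)B(z)\,\Gamma\big(\Phi(y),\Phi(z)\big)f(z)\,dz\,,\qquad\cI f(y):=\int\frac{|f(z)|}{|y-z|}\,dz\,.
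\end{gather*}
When $\de=1$, we have $B=1$ and $\Phi$ is the identity, so $K_1$ commutes with all isometries of $\Sp$. Every $K_\de$ preserves evenness, because $B$ is even and $\Phi$ commutes with the three reflections.

\begin{proposition}\label{P.linear}
The operators $K_\de:L^\infty(\Sp)\to C(\Sp)$ are compact, depend continuously on $\de\in(0,1]$ in operator norm, and satisfy $|K_\de f|\leq\cI f$. Moreover, in the sense of distributions,
$$
(L-5B^4)K_\de f=f\quad\textup{whenever}\quad\int Bf\,\Phi=0\ \textup{ in }\RR^4\,.
$$
\end{proposition}

\begin{proof}
Since $|y-z|=2\sin\frac\te2$ and $\pi-\te\leq\pi\cos\frac\te2$, we have $|\Gamma(y,z)|\leq|y-z|^{-1}$. By \eqref{E.distance}, the kernel of $K_\de$ obeys the same bound, so $|K_\de f|\leq\cI f$. Near $\te=\pi$, the function $\Gamma$ is even and analytic in $\pi-\te$. Hence it is smooth off the diagonal. Multiplying the kernel of $K_\de$ by $\min\{1,|y-z|^2/\varepsilon^2\}$ makes it continuous in $(\de,y,z)$ and changes the operator by $O(\varepsilon^2)$ in norm. Continuity in $\de$ follows, and so does compactness, by Arzel\`a--Ascoli.

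For functions of $\te$ we have
$$
(\Delta_{\Sp}+3)\frac{F(\te)}{\sin\te}=\frac{F''(\te)+4F(\te)}{\sin\te}\,,
$$
and the right hand side equals $8\cos\te$ when $F=(\pi-\te)\cos2\te$. Now $L-5=-\frac43(\Delta_{\Sp}+3)$, and $\Gamma-\frac34\cdot\frac1{4\pi\te}$ is Lipschitz. Therefore $(L-5)\Gamma(\cdot,z)$ is the Dirac mass at $z$ minus $\frac{2}{\pi^2}\,y\cdot z$, that is,
$$
(L-5)K_1f(y)=f(y)-\frac2{\pi^2}\,y\cdot\int zf(z)\,dz\,.
$$
This proves the last assertion for $\de=1$. In general, write $f=B^5\cdot(\tilde f\circ\Phi)$. A change of variables gives $K_\de f=B\cdot(K_1\tilde f)\circ\Phi$ and $\int z\tilde f(z)\,dz=\int Bf\,\Phi$, and we conclude by \eqref{E.covariance}.
\end{proof}

\subsection{Nonlinear theory}
We now check that solving the linear problems improves the bound $\eta$ in the definition of $\cC$ to $O(\eta^2)$.

\begin{proposition}\label{P.nonlinear}
For every point of $\cC$, we have $|K_1g|\lesssim\eta^2$ and $|K_\de h|\lesssim\eta^2\om$.
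\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{E.potential}
\cI\big(\rho^{-\frac52}\big)\lesssim\rho^{-\frac12}\,.
\end{equation}
Fix $y$ and let $a:=\de+|y-p|\asymp\rho(y)$. Where $|z-y|\leq a/2$ we have $\rho(z)\gtrsim a$, so this region contributes $O(a^{-5/2}a^2)$. Elsewhere $a+|z-p|\leq2a+|z-y|\leq5|z-y|$, and the contribution is at most a multiple of
$$
\int_0^\infty\frac{r^2\,dr}{r^{5/2}(a+r)}=\frac{\pi}{\sqrt a}\,.
$$
This proves \eqref{E.potential}.

Since $\de\lesssim\rho\lesssim1$, each of $B^2$, $B^3$ and $\sqrt\de\,B^4$ is $O(\de\rho^{-5/2})$. Hence
$$
\cI\big(B^2+B^3+\sqrt\de\,B^4\big)\lesssim\sqrt\de\,\om\lesssim\sqrt\de\,,
$$
and by rotation $\cI\Sigma\lesssim\sqrt\de$. Propositions \ref{P.error} and \ref{P.linear}, together with \eqref{E.rho} and \eqref{E.small}, now give
\[
|K_1g|\lesssim\eta^2+|\be|\sqrt\de\lesssim\eta^2\,,\qquad|K_\de h|\lesssim|\be|\sqrt\de\,\om+\de^{\frac32}\lesssim\eta^2\om\,.\qedhere
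\]
\end{proof}

\subsection{Finite dimensional reduction}
By symmetry, only one of the solvability conditions in Proposition \ref{P.linear} will have to be imposed. It involves the first component $\Phi_1$ of $\Phi$, through
$$
Z:=-sB\Phi_1=B-\de B^3\,.
$$
Clearly $|Z|\leq B$. Also $LZ=5B^4Z$, by \eqref{E.covariance} and the identity $Ly_1=5y_1$.

\begin{proposition}\label{P.reduction}
Let $c:=8\sqrt2\,\pi$. For every point of $\cC$,
$$
\int B|h|\lesssim\de\qquad\textup{and}\qquad\int hZ=c\,\de\,\big(t_\star-t+o(1)\big)\,.
$$
\end{proposition}

\begin{proof}
For functions of $r=|y-p|\in(0,2)$, the surface measure is $4\pi r^2\sqrt{1-r^2/4}\,dr$. Thus \eqref{E.rho} gives
$$
\int B^2\lesssim\de\,,\qquad\int B^4\lesssim\de\,,\qquad\int B^5\lesssim\sqrt\de\,.
$$
By dominated convergence,
$$
\de^{-\frac12}\int B=\int\rho^{-1}=4\sqrt2\,\pi\int_0^2r\sqrt{1-r^2/4}\,dr+o(1)=\frac23c+o(1)\,.
$$
In $\int\rho^{-3}$, the region $r<\de$ contributes $O(1)$, and for $r>\de$ the radial integrand is $\frac cr\big(1+O(r^2+\de^2/r^2)\big)$. Hence $\int\rho^{-3}=c|\log\de|+O(1)$, and so
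\begin{equation}\label{E.B3}
|\be|\int B^3=\big(ct+o(1)\big)\de\,.
\end{equation}

We multiply \eqref{E.h} by $Z$ and integrate. Since $5\int B^4Z=\int LZ=\int Z$, the two main terms give
\begin{align*}
5A_k\sqrt\de\int B^4Z&=A_k\sqrt\de\Big(\int B-\de\int B^3\Big)=\big(ct_\star+o(1)\big)\de\,,\\
\be\int B^2Z&=\be\Big(\int B^3-\de\int B^5\Big)=-\big(ct+o(1)\big)\de\,.
\end{align*}
For the remainders we use $|Z|\leq B$, $\rho B=\sqrt\de$, \eqref{E.small} and H\"older's inequality $\int BB_j^3\leq\int B^4$. Their total contribution is at most a multiple of
$$
\eta\sqrt\de\int B^5+\eta|\be|\int B^3+|\be|\sqrt\de\int B^2+\de\int B^4\lesssim\eta\de\,.
$$
Finally, \eqref{E.h} also gives $\int B|h|\lesssim\sqrt\de\int B^5+|\be|\int B^3+\de\int B^4\lesssim\de$.
\end{proof}

\subsection{Proof of Theorem \ref{T.main}}
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map from a nonempty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point.

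\begin{proof}[Proof of Theorem \ref{T.main}]
Define on $\cC$ the map
$$
T(\phi,\zeta,t):=\Big(K_1g\,,\ \frac{K_\de h}{\om}\,,\ t+\frac1{c\,\de}\int hZ\Big)\,.
$$
By Propositions \ref{P.nonlinear} and \ref{P.reduction}, its three entries are $O(\eta^2)$, $O(\eta^2)$ and $t_\star+o(1)$. By \eqref{E.sym}, the first two have the required symmetries. Hence there is $\be_\star<-\sqrt2$ such that $T(\cC)\subset\cC$ for all $\be\leq\be_\star$.

Fix such a $\be$. Then $\de$ ranges over a compact subinterval of $(0,1)$, and $g$ and $h$ are bounded continuous maps from $\cC$ to $L^\infty(\Sp)$. By Proposition \ref{P.linear}, $T$ is continuous and has relatively compact image. So it has a fixed point, at which
$$
\phi=K_1g\,,\qquad\psi=K_\de h\,,\qquad\int hZ=0\,.
$$

We check the solvability conditions. By evenness, the vectors $\int yg(y)\,dy$ and $\int Bh\,\Phi$ are multiples of $p$. The first is fixed by $R$, and $Rp\neq p$ because $qk\geq2$, so it vanishes. The second vanishes because its first entry is $-s^{-1}\int hZ$. Proposition \ref{P.linear} now yields \eqref{E.split}, and hence \eqref{E.uv}. Since $L\phi$ and $L\psi$ are bounded, $\phi,\psi\in H^2(\Sp)\cap C^1(\Sp)$, and bootstrapping in \eqref{E.uv} shows that $u$ and $v$ are smooth. They are positive by Proposition \ref{P.error}.

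By \eqref{E.stereo} and the identity $R\circ P=P\circ\mathscr R_{2\pi/(qk)}$, the functions $u_1:=\widehat u$ and $u_i:=\widehat{v_{i-2}}$, $2\leq i\leq m$, form a finite energy solution to \eqref{E.system} of the stated form, with
$$
\de_\be:=\de\,,\qquad\phi_\be:=\widehat\phi\,,\qquad\psi_\be:=\sum_{j=0}^{k-1}\widehat\psi\circ\mathscr R_{\frac{2\pi j}{k}}\,.
$$
The bounds \eqref{E.pointwise} follow from Proposition \ref{P.nonlinear}, since $\om\lesssim B$ and $\eta^2=1/\log|\be|$. We already know that $\de\to0$, and Proposition \ref{P.reduction} gives $t=t_\star+o(1)$, which is the last limit in \eqref{E.limits}. Finally, testing \eqref{E.split} with $\phi$ and $\psi$, and using \eqref{E.B3} and Propositions \ref{P.error} and \ref{P.reduction}, we obtain
$$
\int\phi L\phi\lesssim\eta^2+\eta|\be|\int B^3\lesssim\eta^2\,,\qquad\int\psi L\psi\lesssim\eta^2\sqrt\de\int B^5+\eta\int B|h|\lesssim\eta\de\,.
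$$
By \eqref{E.stereo}, $\|\phi_\be\|+\|\psi_\be\|\to0$ as $\be\to-\infty$.
\end{proof}

\end{document}
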